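\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\title{Density Tur\'an Problem for Cliques:\\ The Exact Threshold for Biclique Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How dense must every pair of classes in an $r$-partite graph be to force a clique that meets all the classes? Nagy conjectured that the answer is $1-\lambda_r^{-2}$, where $\lambda_1=0$ and $\lambda_r-1/\lambda_r=\lambda_{r-1}$. This is known for $r\le 3$, and asymptotically as $r\to\infty$. We prove the exact value, for every $r$, when the missing pairs form a vertex-disjoint union of complete bipartite graphs. We also show that Nagy's construction is the only extremal example of this kind. The class contains all star decomposition constructions, as well as the examples that recently refuted the corresponding conjecture for other target graphs. For arbitrary graphs Nagy's conjecture remains open.

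The result extends to unequal densities of product form, where we determine the whole threshold surface. It also gives a sharp weighted criterion for the satisfiability of CNF formulas. The main tool is a monotonicity lemma that replaces many classes by a single one.
\end{abstract}

\section{Introduction}

The density Tur\'an problem is a multipartite form of Tur\'an's problem in which a density is prescribed for every pair of classes. It is convenient to work with the missing pairs. A \emph{system} is a finite graph $G$ with positive vertex weights $\mu$ and a partition of the vertices into independent sets $V_1,\dots,V_r$, called \emph{classes}. The edges of $G$ are called \emph{conflicts}. An \emph{independent transversal}, or IT, is an independent set with one vertex in each class. It is a transversal clique of the multipartite complement of $G$.

Draw one vertex from each class, independently and with probability proportional to weight. Let $p_{ij}$ be the probability that the vertices drawn from $V_i$ and $V_j$ conflict. The problem is to find $p_r^*$, the infimum of $\max_{i\neq j}p_{ij}$ over all systems with $r$ nonempty classes and no IT. The critical density of $K_r$ is then $1-p_r^*$. Three classes are covered by a theorem of Bondy, Shen, Thomass\'e and Thomassen.

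\begin{theorem}[\cite{BSTT}]\label{thm:triangle}
A system with three nonempty classes has an IT if $(1-p_{ij})(1-p_{ik})>p_{jk}$ whenever $\{i,j,k\}=\{1,2,3\}$.
\end{theorem}

Let $\lambda_1=0$, and for $r\ge2$ let $\lambda_r$ be the positive solution of $\lambda_r-1/\lambda_r=\lambda_{r-1}$. Nagy constructed a system without an IT in which every $p_{ij}$ equals $\lambda_r^{-2}$, and conjectured that it is optimal.

\begin{conjecture}[{\cite[Conjecture 5.2]{Nagy}}]\label{conj:nagy}
For every $r\ge2$, $p_r^*=\lambda_r^{-2}$.
\end{conjecture}

The conjecture also appears in \cite[Conjecture 6.3]{NT}, where it is attributed to Pfender. It is open for every $r\ge4$. The strongest general result is due to Wang.

\begin{theorem}[\cite{WangClique}]\label{thm:wang}
The sequence $1/p_r^*-\lambda_r^2$ is nonnegative, nondecreasing and bounded. In particular, $1/p_r^*=2r-\frac12\ln r+O(1)$.
\end{theorem}

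Thus Conjecture~\ref{conj:nagy} says that a certain finite limit is zero.

We call $G$ a \emph{biclique system} if each of its connected components is a complete bipartite graph or a single vertex. This is the natural first place to look for a counterexample. Nagy's system is a biclique system, and so is every star decomposition construction \cite{CN}. So are the systems of \cite{WangBip} that beat star decompositions for other target graphs. The class also encodes every CNF formula: clauses become classes, and variables become components.

We study two questions about these systems.
\begin{enumerate}
\item Threshold problem: which conflict probabilities force an IT? An exact answer decides whether a biclique system can refute Conjecture~\ref{conj:nagy}.
\item Extremal problem: which systems at the threshold have no IT?
\end{enumerate}

\subsection{Related Work}

Nagy \cite{Nagy} determined the critical densities of trees and cycles. Csikv\'ari and Nagy \cite{CN} applied the Lov\'asz Local Lemma, in the sharp form of Shearer and of Scott and Sokal, and obtained $p_r^*>1/(4(r-2))$ for $r\ge3$. They also studied star decompositions of general target graphs, and showed that these need not be optimal when the densities are unequal. Wang \cite{WangBip} determined the critical density of $K_{m,n}$ and showed that star decompositions can fail even for equal densities. The closest work to ours is \cite{WangClique}, which proves Theorem~\ref{thm:wang} and a stability theorem by a topological selection argument. Those results apply to all systems and are asymptotic. Ours apply to biclique systems and are exact.

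Disjoint unions of complete bipartite graphs are also extremal for the maximum degree version of the problem. Szab\'o and Tardos \cite{ST} used them to show that Haxell's theorem \cite{Haxell} is sharp.

Our induction chooses one side of a component at a time. This is the splitting rule for Boolean variables \cite{DLL}. Formulas whose two branches share no clauses were used in \cite{HS,GST} to build unsatisfiable instances with few occurrences per variable. The work in our proof goes into the classes that the two branches do share.

\section*{Notation}
\begin{itemize}
\item $\mu_i(K)$: the weight of $K\cap V_i$.
\item $a_i$: the \emph{mass} $\mu(V_i)$. The list $\mathbf a=(a_1,\dots,a_r)$ is the \emph{mass vector}. In inductions we allow empty classes, which have mass $0$.
\item $e_{ij}$: the sum of $\mu(u)\mu(v)$ over the conflicts $uv$ with $u\in V_i$ and $v\in V_j$. Thus $p_{ij}=e_{ij}/(a_ia_j)$.
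\item $A,C,N,P,R$: finite lists of real numbers, with repetitions allowed.
\item $A\uplus C$: the list consisting of the entries of $A$ and those of $C$.
\item $A+t$: the list obtained by adding $t$ to every entry of $A$.
\item $a\circ b$: the number $\frac12\big(a+b-\sqrt{(a-b)^2+4}\big)$. It is the unique $t<\min\{a,b\}$ with $(a-t)(b-t)=1$.
\item $\theta(A)$: the number $b_1\circ(b_2\circ(\cdots\circ b_n))$, where $b_1\ge\dots\ge b_n$ are the entries of $A$. For the empty list, $\theta=+\infty$.
\item $\theta(G)$: the value of $\theta$ at the mass vector of the system $G$.
\end{itemize}

\section{Results and Discussion}

\paragraph{Exact threshold for equal densities}
Our first result settles Conjecture~\ref{conj:nagy} for biclique systems, together with the case of equality. Nagy's system is the ordered system of Definition~\ref{def:ordered} with all masses equal to $\lambda_r$.

\begin{theorem}\label{thm:uniform}
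Let $G$ be a biclique system with $r\ge2$ nonempty classes and $p_{ij}\le\lambda_r^{-2}$ for all $i\neq j$. Then $G$ has an IT, unless it is Nagy's system up to relabelling the classes and scaling the weights within each class.
\end{theorem}

For $r=3,4,5$, the critical densities of biclique systems are therefore approximately $0.6180$, $0.7722$ and $0.8395$.

\paragraph{Threshold surface for product densities}
The induction does not keep the masses equal, so we prove a more general statement.

\begin{theorem}\label{thm:product}
Let $r\ge2$ and $\mathbf a\in(0,\infty)^r$. Consider the biclique systems with mass vector $\mathbf a$ and $p_{ij}\le1/(a_ia_j)$ for all $i\ne j$.
\begin{enumerate}
\item If $\theta(\mathbf a)>0$, all of them have an IT.
\item If $\theta(\mathbf a)=0$, those without an IT are exactly the ordered systems.
\item If $\theta(\mathbf a)<0$, at least one of them has no IT.
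\end{enumerate}
\end{theorem}

Prescribing the mass vector is only a normalization, since scaling a class changes no $p_{ij}$.

\paragraph{A reduction rule for arbitrary systems}
Part 1 of Theorem~\ref{thm:product} follows from a rule that can be applied inside any system. A \emph{block} is a union of connected components.

\begin{definition}[Splittable block]
A block $K$ is \emph{splittable} if it contains independent sets $I$ and $J$ such that
\begin{enumerate}
\item every class that meets $K$ meets $I\cup J$, and
\item $\mu_i(K)\mu_j(K)\le1$ whenever $V_i\cap J=\emptyset$ and $V_j\cap I=\emptyset$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reduction}
Let $G$ be a system with $\theta(G)>0$, and let $K_1,\dots,K_m$ be disjoint splittable blocks. There is an independent set $T\subseteq K_1\cup\dots\cup K_m$ such that deleting these blocks, and all classes that meet $T$, leaves a system $G'$ with $\theta(G')>0$. In particular, if the blocks cover $G$, then $G$ has an IT.
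\end{theorem}

The hypothesis concerns each block separately. It does not bound the total weight of the conflicts between two classes. This gives a sharp criterion for satisfiability.

\begin{corollary}\label{cor:sat}
Give every literal $\ell$ a weight $w(\ell)>0$, with $w(\ell)w(\neg\ell)\le1$. A CNF formula with $r$ clauses is satisfiable if the distinct literals of each clause have total weight greater than $\lambda_r$. For every $r\ge2$, this fails if total weight exactly $\lambda_r$ is allowed.
\end{corollary}

\paragraph{What remains open}
We do not prove Conjecture~\ref{conj:nagy} for arbitrary systems, not even for $r=4$. Corollary~\ref{cor:three} allows arbitrary components as long as they meet at most three classes altogether. Example~\ref{ex:pigeon} shows that conditions on single components cannot suffice in general.

\section{Threshold Function of a Mass Vector}\label{sec:theta}

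This section collects the basic properties of $\theta$ and describes the extremal systems.

\subsection{Ordering and Merging}

The operation $\circ$ is symmetric, smooth, and strictly increasing in each argument. It satisfies $(a+t)\circ(b+t)=(a\circ b)+t$, and $a\circ(1/a)=0$ for $a>0$. It is not associative. The \emph{value} of an ordering $(b_1,\dots,b_n)$ of a list is $b_1\circ(b_2\circ(\cdots\circ b_n))$. By \emph{sorted} we always mean nonincreasing.

\begin{lemma}\label{le:exchange}
If $b>c$, then $b\circ(c\circ d)<c\circ(b\circ d)$ for every real $d$.
\end{lemma}

\begin{proof}
Let $t=c\circ(b\circ d)$, $x=b-t$ and $y=c-t$. Then $x>y>0$. Since $b\circ d=t+1/y$ is less than $b$, we have $xy>1$, and
\[
d=t+\frac1y+\frac{y}{xy-1}.
\]
Put $d'=t+\frac1x+\frac{x}{xy-1}$. Then $c\circ d'=t+1/x$, so $b\circ(c\circ d')=t$. Finally,
\[
d'-d=(x-y)\Big(\frac1{xy-1}-\frac1{xy}\Big)>0.\qedhere
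\]
\end{proof}

Any ordering can be sorted by exchanging adjacent entries. By Lemma~\ref{le:exchange} and the symmetry of $\circ$, these exchanges do not increase the value. We obtain the following facts, which will be used without further reference.

\begin{corollary}
For a nonempty list $A$, $\theta(A)$ is the least value of an ordering of $A$. Consequently:
\begin{enumerate}
\item $\theta$ is continuous and strictly increasing in each entry;
\item adding an entry strictly decreases $\theta$;
\item $\theta(A)\le\min A$, with strict inequality if $|A|\ge2$;
\item $\theta(A+t)=\theta(A)+t$.
\end{enumerate}
\end{corollary}

Since $\lambda_r(\lambda_r-\lambda_{r-1})=1$, induction on $r$ gives
\begin{equation}\label{eq:uniform}
\theta(\underbrace{a,\dots,a}_{r})=a-\lambda_r.
\end{equation}

The next lemma says that merging two entries cannot decrease $\theta$.

\begin{lemma}\label{le:merge}
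For all real $a,b$ and every list $C$, we have $\theta((a,b)\uplus C)\le\theta((a\circ b)\uplus C)$. If equality holds, then every entry of $C$ is at least $\max\{a,b\}$.
\end{lemma}

\begin{proof}
Assume $a\ge b$. Sort $(a\circ b)\uplus C$, and replace the entry $a\circ b$ by the two consecutive entries $a,b$.

\textbf{Case 1}: $a\circ b$ was not last. Let $d$ be the value of the entries after it. Then $d\le a\circ b<a$, so Lemma~\ref{le:exchange} gives
\[
a\circ(b\circ d)=a\circ(d\circ b)<d\circ(a\circ b).
\]
The replacement strictly decreases the value.

\textbf{Case 2}: $a\circ b$ was last. The replacement preserves the value. If $C$ has an entry less than $a$, then the entry just before $a$ is less than $a$. Exchanging these two strictly decreases the value, by Lemma~\ref{le:exchange}.
\end{proof}

For an ordering $(b_1,\dots,b_n)$, let $t_k$ be the value of $(b_k,\dots,b_n)$. We call $x_k=b_k-t_k$ the \emph{slack} of $b_k$. Then $x_n=0$, while for $k<n$
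\begin{equation}\label{eq:slack}
x_k>0,\qquad t_{k+1}=t_k+\frac1{x_k}.
\end{equation}
If the ordering is sorted, then $t_{k+1}\le b_k$, and hence $x_k\ge1$ for all $k<n$.

Differentiating $(b_k-t_k)(t_{k+1}-t_k)=1$ gives $dt_k=(db_k+x_k^2\,dt_{k+1})/(1+x_k^2)$. Therefore, for any fixed ordering and $1\le k\le n$,
\begin{equation}\label{eq:derivative}
\frac{\partial t_1}{\partial b_k}=\frac1{\chi_k(1+x_k^2)},\qquad\text{where }\chi_k=\prod_{j<k}\big(1+x_j^{-2}\big).
\end{equation}

\subsection{Ordered Systems}

The following is the construction of \cite{Nagy,CN}, written in terms of cores as in \cite{WangClique}.

\begin{definition}[Ordered system]\label{def:ordered}
A system is \emph{ordered} if its classes can be numbered so that the following holds. The mass vector $\mathbf a$ is sorted and $\theta(\mathbf a)=0$. With $x_1,\dots,x_r$ the slacks of $\mathbf a$, each class $V_k$ is partitioned into a \emph{core} $X_k$ of weight $x_k$ and sets $Y_{kj}$ of weight $1/x_j$, one for each $j<k$. The conflicts are exactly the pairs in $X_j\times Y_{kj}$ for $j<k$.
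\end{definition}

By \eqref{eq:slack}, the prescribed weights in $V_k$ add up to $x_k+t_k=a_k$. So an ordered system exists for every $\mathbf a$ with $\theta(\mathbf a)=0$. It is a biclique system, and $e_{jk}=1$ for all $j\neq k$. An IT would have to use $X_1$, hence $X_2$, and so on. Since $X_r$ is empty, there is no IT.

\section{Replacing Many Entries by One}\label{sec:replace}

In this section we prove the inequality behind the induction, Lemma~\ref{le:split}. No graphs are involved.

\subsection{A Monotonicity Lemma}

\begin{definition}[Equivalent]
Let $N$ be a nonempty list and $C$ any list. The \emph{equivalent} of $N$ in the context $C$ is the number $q=q(N;C)$ such that $\theta((q)\uplus C)=\theta(N\uplus C)$.
\end{definition}

As $q$ runs through the reals, $\theta((q)\uplus C)$ increases continuously and strictly from $-\infty$ to $\theta(C)$. So the equivalent exists and is unique. Clearly $q(N+t;C+t)=q(N;C)+t$. If $N$ has one entry, the equivalent is that entry. If $|N|\ge2$, then $q(N;C)<\min N$.

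We will show that the equivalent can only go down when the context is lowered. The first step is an infinitesimal version: an entry of the context has at least as much influence next to $N$ as it has next to the equivalent of $N$.

To state it, suppose $|N|\ge2$ and let $q=q(N;C)$. Let $A$ be a sorted ordering of $N\uplus C$. Let $C^-$ consist of the entries of $C$ that are at most $q$, together with the last entry of $A$ if that entry belongs to $C$. Let $C^+$ consist of the other entries of $C$. Since $q<\min N$, the list $C^-$ is a final segment of $A$.

Let $\bar A$ be the ordering $(C^+,q,C^-)$, with $C^+$ and $C^-$ ordered as in $A$. It is sorted, except that its last two entries may be exchanged. Hence $A$ and $\bar A$ have the same value $t=\theta(N\uplus C)=\theta((q)\uplus C)$.

\begin{lemma}\label{le:sensitivity}
For every entry $c$ of $C$, the derivative \eqref{eq:derivative} with respect to $c$ is at least as large for $A$ as for $\bar A$. It is strictly larger if $c<\max N$.
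\end{lemma}

\begin{proof}
We process, from left to right, the entries of $A$ that are not in $C^-$, omitting the last entry of $A$. We maintain four numbers, starting from $s=\bar s=t$ and $\chi=\bar\chi=1$. At an entry $b$, put $x=b-s$ and $\bar x=b-\bar s$. Primes denote the values after the step. We set
\[
s'=s+1/x,\qquad \chi'=\chi(1+x^{-2}).
\]
If $b$ belongs to $N$, then $\bar s$ and $\bar\chi$ are unchanged. If $b$ belongs to $C^+$, we set
\[
\bar s'=\bar s+1/\bar x,\qquad \bar\chi'=\bar\chi(1+\bar x^{-2}).
\]
Thus $(s,\chi)$ and $(\bar s,\bar\chi)$ follow the quantities $(t_k,\chi_k)$ of $A$ and of $\bar A$, respectively.

Let $D=s-\bar s=\bar x-x$. Initially $D=0$, and
\begin{equation}\label{eq:D}
D'=\begin{cases}
D+\dfrac1x&\text{if $b$ belongs to $N$,}\\[2mm]
D+\dfrac1x-\dfrac1{\bar x}=D\Big(1+\dfrac1{x\bar x}\Big)&\text{if $b$ belongs to $C^+$.}
\end{cases}
\end{equation}
Since $A$ is sorted, it follows that $\bar x\ge x\ge1$ and $\chi\ge\bar\chi$ throughout. Moreover, $D>0$ exactly when some entry of $N$ has been processed.

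\medskip
\textbf{Claim 1}: At every processed entry, $\chi x\le\bar\chi\bar x$. The inequality is strict if $D>0$.

\textbf{Proof of the claim}: At the first entry there is equality. Suppose the inequality holds at $b$. We have
\[
\chi'(b-s')=\chi x(1-x^{-4}).
\]
The quantity $\bar\chi'(b-\bar s')$ equals $\bar\chi\bar x$ if $b$ belongs to $N$, and $\bar\chi\bar x(1-\bar x^{-4})$ otherwise. In both cases
\[
\chi'(b-s')\le\bar\chi'(b-\bar s'),
\]
strictly if $D'>0$. The next entry is at most $b$, and $\chi'\ge\bar\chi'$. So the inequality, and its strictness, survive when $b$ is replaced by the next entry. This proves Claim~1.

\medskip
If $c$ belongs to $C^+$, then it is processed. As $x+1/x$ is increasing for $x\ge1$, Claim~1 gives
\[
\chi(1+x^2)=\chi x\Big(x+\frac1x\Big)\le\bar\chi\bar x\Big(\bar x+\frac1{\bar x}\Big)=\bar\chi(1+\bar x^2).
\]
The inequality is strict if $c<\max N$, since then $D>0$. By \eqref{eq:derivative}, this is the assertion for $c$.

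From now on let $c$ belong to $C^-$. Then all entries of $N\uplus C^+$ are processed. At the end, both $s$ and $\bar s+1/(q-\bar s)$ equal the value of $C^-$. So at the end
\begin{equation}\label{eq:end}
D(q-\bar s)=1.
\end{equation}
In $\bar A$, the entry $q$ therefore contributes the factor $1+D^2$ to the products in \eqref{eq:derivative}. The entries of $C^-$ have the same slacks in both orderings. It remains to prove that at the end
\begin{equation}\label{eq:goal}
\chi/\bar\chi<1+D^2.
\end{equation}

First consider the step at the last entry of $N$. There $D>0$, because $|N|\ge2$. Claim~1 and $D'=D+1/x\ge x^{-3}$ give
\[
\frac{\chi'}{\bar\chi'}<\Big(1+\frac Dx\Big)\Big(1+\frac1{x^2}\Big)
=1+\frac{D'}x+\frac D{x^3}\le1+\frac{D'}x+DD'=1+D'^2.
\]
So \eqref{eq:goal} holds just after this step. We show that the remaining steps, all at entries of $C^+$, preserve it.

\medskip
\textbf{Claim 2}: At each of the remaining steps, $D\bar x\ge1$.

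\textbf{Proof of the claim}: Suppose $D\bar x<1$ at an entry $b$. Let $z=b-\bar s'=\bar x-1/\bar x$. Then $0\le z<\bar x-D=x$ and $D'=z-x+1/x$. Hence
\[
D'(b-\bar s')=z(z-x)+z/x<1.
\]
The next entry is at most $b$, so $D\bar x<1$ holds there too, and inductively at all later steps. Since $q$ is less than every entry of $C^+$, we obtain $D(q-\bar s)<1$ at the end. This contradicts \eqref{eq:end} and proves Claim~2.

\medskip
Now suppose that \eqref{eq:goal} holds before one of the remaining steps.

\textbf{Case 1}: $\bar x\le2x$. By \eqref{eq:D}, the pairs $(D,1/x)$ and $(D',1/\bar x)$ have the same sum. By Claim~2, $x+1/\bar x\le x+D=\bar x$, so their products satisfy
\[
\frac{D'}{\bar x}=\frac Dx\cdot\frac{x+1/\bar x}{\bar x}\le\frac Dx\le1.
\]
The identity $(1+u^2)(1+v^2)=(u+v)^2+(1-uv)^2$ now gives
\[
(1+D^2)(1+x^{-2})\le(1+D'^2)(1+\bar x^{-2}).
\]
Thus \eqref{eq:goal} holds after the step.

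\textbf{Case 2}: $\bar x=ux$ with $u>2$. By Claim~1 and $x\ge1$,
\[
\frac{\chi'}{\bar\chi'}<u\cdot\frac{x^2+1}{x^2+u^{-2}}\le\frac{2u^3}{u^2+1}.
\]
Also $D'=(u-1)\big(x+\frac1{ux}\big)\ge(u-1)\big(1+\frac1u\big)=u-\frac1u$. Since $u^6+1>2u^5$,
\[
1+D'^2\ge u^2-1+u^{-2}=\frac{u^6+1}{u^2(u^2+1)}>\frac{2u^3}{u^2+1}.
\]
Again \eqref{eq:goal} holds after the step.
\end{proof}

The finite version follows by integration.

\begin{lemma}\label{le:monotone}
Let $N$ be nonempty, and let $C'$ be obtained from $C$ by lowering some entries and adding new ones. Then $q(N;C')\le q(N;C)$. The inequality is strict if $|N|\ge2$ and some strictly lowered or new entry of $C'$ is less than $\max N$.
\end{lemma}

\begin{proof}
We may assume $|N|\ge2$. Add to $C$ an entry $c$ larger than all entries of $N\uplus C$. This applies the map $d\mapsto c\circ d$ to both sides of the equation defining $q$, so it leaves $q$ unchanged. It is therefore enough to vary one entry $c$ of $C$ and to study the resulting function $q(c)$.

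Each side of the defining equation is a minimum of finitely many smooth functions with positive partial derivatives. On compact sets, both sides are thus Lipschitz, and the left side increases in $q$ at a rate bounded away from zero. Hence $q(c)$ is locally Lipschitz, and it suffices to show that $q'(c)\ge0$ almost everywhere.

On the set where $q(c)$ equals one of the fixed entries of $C$, we have $q'(c)=0$ almost everywhere. On the set where $q(c)=c$, we have $q'(c)=1$ almost everywhere. Consider any other $c$, excluding the finitely many values of the fixed entries of $N\uplus C$. Near $c$, the orderings $A$ and $\bar A$ can be kept fixed. Write $f$ and $\bar f$ for their values as functions of their entries. Then
\begin{equation}\label{eq:implicit}
\frac{\partial\bar f}{\partial q}\,q'(c)=\frac{\partial f}{\partial c}-\frac{\partial\bar f}{\partial c}.
\end{equation}
By Lemma~\ref{le:sensitivity}, $q'(c)\ge0$. So $q(c)$ is nondecreasing.

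Suppose $q(c)$ were constant on an interval below $\max N$. On a subinterval both orderings are fixed, so \eqref{eq:implicit} holds there with left side zero. This contradicts the strict part of Lemma~\ref{le:sensitivity}. Hence $q(c)$ is strictly increasing for $c\le\max N$.
\end{proof}

\subsection{The Splitting Inequality}

In the next lemma, $P\uplus R$ and $N\uplus R$ stand for the two branches of a split, and $R$ for the classes they share. The idea is to replace each of $P$ and $N$ by a single entry, and then to merge the two entries.

\begin{lemma}\label{le:split}
Let $P$ and $N$ be nonempty lists, let $R$ be any list, and let $\alpha,\beta>0$ satisfy $\alpha\beta\le1$. Then
\[
\theta\big((P+\alpha)\uplus(N+\beta)\uplus R\big)\le\max\{\theta(P\uplus R),\,\theta(N\uplus R)\}.
\]
If equality holds, then
\begin{enumerate}
\item $\theta(P\uplus R)=\theta(N\uplus R)$;
\item at least one of $P$ and $N$ has exactly one entry;
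\item every entry of $R$ is at least every entry of $(P+\alpha)\uplus(N+\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\max\{q(P;R),q(N;R)\}$. For every list $C$, Lemma~\ref{le:monotone} gives
\begin{align}
q(N+\beta;\,C\uplus R)&=\beta+q\big(N;\,(C\uplus R)-\beta\big)\le\beta+q(N;R)\le q+\beta,\label{eq:N}\\
q(P+\alpha;\,C\uplus R)&=\alpha+q\big(P;\,(C\uplus R)-\alpha\big)\le\alpha+q(P;R)\le q+\alpha.\label{eq:P}
\end{align}
Apply \eqref{eq:N} with $C=P+\alpha$, then \eqref{eq:P} with $C=(q+\beta)$, then Lemma~\ref{le:merge}, and finally $\alpha\circ\beta\le0$. We get
\begin{align*}
\theta\big((P+\alpha)\uplus(N+\beta)\uplus R\big)
&\le\theta\big((P+\alpha)\uplus(q+\beta)\uplus R\big)\\
&\le\theta\big((q+\alpha,\,q+\beta)\uplus R\big)\\
&\le\theta\big((q+(\alpha\circ\beta))\uplus R\big)\\
&\le\theta\big((q)\uplus R\big).
\end{align*}
The last expression is the maximum in the statement.

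Suppose equality holds throughout. Then both applications of \eqref{eq:N} and \eqref{eq:P} are tight. So $q(P;R)=q(N;R)=q$, which gives the first assertion. By the strict part of Lemma~\ref{le:monotone}, we also have:
\begin{itemize}
\item if $|N|\ge2$, every entry of $(P+\alpha)\uplus R$ is at least $\max N+\beta$;
\item if $|P|\ge2$, every entry of $(q+\beta)\uplus R$ is at least $\max P+\alpha$.
\end{itemize}
If both lists had at least two entries, then $q+\beta\ge\max P+\alpha\ge\max N+\beta$. This contradicts $q<\min N$, and the second assertion follows.

By the equality case of Lemma~\ref{le:merge}, every entry of $R$ is at least $q+\alpha$ and $q+\beta$. If $P$ or $N$ has a single entry, that entry is $q$. Together with the two statements above, this gives the third assertion.
\end{proof}

\section{Splitting Blocks}\label{sec:blocks}

We now return to systems. For a block $K$ and an independent set $J\subseteq K$, let $G_J$ be the system obtained by deleting $K$ and all classes that meet $J$. An IT of $G_J$ extends to an IT of $G$: take a vertex of $J$ in each deleted class.

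\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We use induction on $m$.

\textbf{Basis}: For $m=0$, take $T=\emptyset$.

\textbf{Hypothesis}: The theorem holds for $m-1$ blocks.

\textbf{Induction}: Let $I$ and $J$ witness that $K=K_m$ is splittable. Let $\mathcal P$ index the classes that meet $K$ but not $J$, and let $\mathcal N$ index those that meet $K$ but not $I$. These index sets are disjoint. We claim that $\theta(G_J)>0$ or $\theta(G_I)>0$.

If $\mathcal P$ is empty, the mass vector of $G_J$ is a sublist of that of $G$, so $\theta(G_J)>0$. The case of empty $\mathcal N$ is symmetric. Otherwise put
\[
\alpha=\max_{i\in\mathcal P}\mu_i(K),\quad \beta=\max_{j\in\mathcal N}\mu_j(K),\quad
P=(a_i-\alpha)_{i\in\mathcal P},\quad N=(a_j-\beta)_{j\in\mathcal N},
\]
and let $R$ list the masses of the classes that miss $K$. Then $\alpha\beta\le1$. The mass vectors of $G_J$ and $G_I$ are entrywise at least $P\uplus R$ and $N\uplus R$, respectively. Also, $(P+\alpha)\uplus(N+\beta)\uplus R$ is a sublist of the mass vector of $G$. By Lemma~\ref{le:split},
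\begin{equation}\label{eq:branches}
\theta(G)\le\max\{\theta(P\uplus R),\theta(N\uplus R)\}\le\max\{\theta(G_J),\theta(G_I)\}.
\end{equation}
This proves the claim.

Say $\theta(G_J)>0$. A class of $G_J$ meets each of $K_1,\dots,K_{m-1}$ in the same set as before. So what remains of these blocks is still splittable. Apply the hypothesis to $G_J$, and add $J$ to the independent set obtained.

Finally, suppose the blocks cover $G$. Any class of $G'$ would have mass $0$, which is impossible since $\theta(G')>0$. So $T$ meets every class and contains an IT.
\end{proof}

The proof is constructive. For a sorted list, $\theta(b_1,\dots,b_n)>s$ holds exactly when $b_1>s$ and $\theta(b_2,\dots,b_n)>s+1/(b_1-s)$. So a good branch can be recognized by sorting its masses and performing $O(r)$ arithmetic operations.

\begin{proof}[Proof of Theorem~\ref{thm:product}, parts 1 and 3]
The hypothesis says that $e_{ij}\le1$ for all $i\neq j$. Let $K$ be a complete bipartite component with sides $I$ and $J$. No class meets both sides. If $V_i$ meets $I$ and $V_j$ meets $J$, then $\mu_i(K)\mu_j(K)\le e_{ij}\le1$. So $K$ is splittable. An isolated vertex is splittable too, with $I=J=K$. Part 1 now follows from Theorem~\ref{thm:reduction}.

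For part 3, let $\mathbf b=\mathbf a-\theta(\mathbf a)$. Then $\theta(\mathbf b)=0$ and $b_i>a_i$ for every $i$. An ordered system with masses $\mathbf b$ has no IT, and has $p_{ij}=1/(b_ib_j)<1/(a_ia_j)$. Scale its classes to the masses $\mathbf a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Since $\lambda_r$ increases with $r$, we may discard clauses that contain complementary literals. Form a class for each clause, with a vertex of weight $w(\ell)$ for each of its literals $\ell$. Join complementary literals. The occurrences of one variable form a splittable block, with $I$ the positive and $J$ the negative occurrences. By \eqref{eq:uniform}, $\theta(G)>0$. Theorem~\ref{thm:reduction} gives an IT, and making its literals true satisfies the formula.

For sharpness, take variables $v_2,\dots,v_r$ with $w(v_k)=\lambda_k$ and $w(\neg v_k)=1/\lambda_k$. The $r$ clauses
\[
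\neg v_2\vee\dots\vee\neg v_r\qquad\text{and}\qquad v_k\vee\neg v_{k+1}\vee\dots\vee\neg v_r\quad(2\le k\le r)
\]
cannot all be satisfied. Each has weight $\lambda_r$, because $1/\lambda_k=\lambda_k-\lambda_{k-1}$.
\end{proof}

Theorem~\ref{thm:reduction} can be combined with any result about the system that is left over. Here is one such combination.

\begin{corollary}\label{cor:three}
Let $G$ be a system with $\theta(G)>0$ and $e_{ij}\le1$ for all $i\ne j$. Suppose that the components which are neither complete bipartite nor single vertices meet at most three classes altogether. Then $G$ has an IT.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:reduction} to all the other components. It suffices to find an IT of the resulting system $G'$. Since $\theta(G')>0$, its classes are nonempty, so there are at most three of them. Let $b_i$ denote their masses. The case of at most one class is trivial. With two classes, $b_1b_2>1$, so some pair of vertices does not conflict.

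With three classes, $b_i\circ(b_j\circ b_k)>0$ for every ordering. Hence $b_j\circ b_k>1/b_i$, which gives
\[
\Big(1-\frac1{b_ib_j}\Big)\Big(1-\frac1{b_ib_k}\Big)>\frac1{b_jb_k},
\]
with both factors positive. The conflict probabilities of $G'$ satisfy $p_{ij}\le1/(b_ib_j)$, so Theorem~\ref{thm:triangle} applies.
\end{proof}

\begin{example}\label{ex:pigeon}
Let $r\ge3$. Take $r-1$ disjoint cliques, each with one vertex of weight $1$ in every class. Every component $K$ satisfies $\mu_i(K)\mu_j(K)=1$, and every mass equals $r-1>\lambda_r$. Yet there is no IT, by the pigeonhole principle. Here $e_{ij}=r-1$. So a proof of Conjecture~\ref{conj:nagy} for all systems must use the bound on the sum over all components.
\end{example}

\section{Systems at the Threshold}\label{sec:extremal}

It remains to identify the extremal systems. The equality case of Lemma~\ref{le:split} will give a class that lies inside a single component. That class is the first core, and removing it leaves a smaller extremal system.

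\begin{proof}[Proof of Theorem~\ref{thm:product}, part 2]
We saw that ordered systems satisfy the hypotheses and have no IT. Conversely, let $G$ be a biclique system with $r\ge1$ classes, all $e_{ij}\le1$, $\theta(G)=0$ and no IT. We show by induction on $r$ that $G$ is ordered. Note that induced subgraphs of biclique systems are biclique systems. So, by the proof of part 1, every subsystem with $\theta>0$ has an IT.

\textbf{Basis}: For $r=1$ the only class is empty, and $G$ is ordered.

\textbf{Hypothesis}: The statement holds for fewer than $r$ classes.

\textbf{Induction}: Let $r\ge2$. All masses are positive. There is no isolated vertex, since deleting its class would leave a system with $\theta>0$, whose IT could be extended by that vertex.

\medskip
\textbf{Claim}: Some class is contained in a single component.

\textbf{Proof of the claim}: Take any component $K$, with sides $I$ and $J$. Define $\alpha,\beta,P,N,R$ as in the proof of Theorem~\ref{thm:reduction}. The mass vector of $G$ is exactly $(P+\alpha)\uplus(N+\beta)\uplus R$. Neither $G_I$ nor $G_J$ has an IT, so $\theta(G_I)\le0$ and $\theta(G_J)\le0$. By \eqref{eq:branches}, equality holds in Lemma~\ref{le:split}. In particular, $\theta(P\uplus R)=\theta(N\uplus R)=0$, and by symmetry we may assume that $P$ has one entry. By strict monotonicity, the mass vector of $G_J$ is exactly $P\uplus R$.

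If $R$ is empty, then $P=(0)$. The class that meets $I$ then lies inside $K$.

If $R$ is not empty, then $G_J$ is ordered by the hypothesis and has at least two classes. Its first class has the largest mass and lies inside one component. Every entry of $R$ exceeds the entry of $P$ by at least $\alpha$. So this first class misses $K$ and is an entire class of $G$. This proves the claim.

\medskip
Now let $V_i$ lie inside a component $K$ with sides $I\supseteq V_i$ and $J$. For every $j\neq i$, we have $a_i\mu_j(J)\le e_{ij}\le1$. Let $A=(a_j)_{j\ne i}$. Since
\begin{equation}\label{eq:first}
0=\theta(G)\le a_i\circ\theta(A),
\end{equation}
we get $\theta(A)\ge1/a_i$, that is, $\theta(A-1/a_i)\ge0$.

The mass vector of $G_I$ is obtained from $A-1/a_i$ by deleting and raising entries. Since $G_I$ has no IT, $\theta(G_I)\le0$. By strict monotonicity, no entry is deleted or raised, and $\theta(G_I)=0$. Thus $I=V_i$, and $J$ meets every other class in weight exactly $1/a_i$. Moreover, equality holds in \eqref{eq:first}, and $G_I$ is ordered by the hypothesis.

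If $r=2$, the two classes are completely joined and $a_1a_2=1$, so $G$ is ordered. If $r\ge3$, then equality in \eqref{eq:first} and Lemma~\ref{le:exchange} show that $a_i$ is a largest mass. Put $V_i$ first, as a core of weight $a_i$, and follow it by the ordering of $G_I$. The slacks of the later classes are the same in $G$ and in $G_I$. So $G$ is ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Scale every class to mass $\lambda_r$. By \eqref{eq:uniform}, $\theta(G)=0$. Now apply part 2 of Theorem~\ref{thm:product}.
\end{proof}

\end{document}
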